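\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hu}{\hat{\mathbf{u}}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}

\begin{document}
\title[Divergence of Wyld's expansion]{On divergence of Wyld's expansion for the stochastic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wyld's expansion in powers of the Reynolds number is studied for the Navier-Stokes equation on the three-dimensional torus with a homogeneous Gaussian force. It is proved that the expansion has zero radius of convergence. For every nondegenerate force with finitely many Fourier modes, the series for the stationary two-point correlation function diverges at almost every separation. For almost every isotropic force whose spectrum decays at most exponentially, the series for the energy spectrum diverges at every wave vector. In both cases the Gevrey order in the squared Reynolds number is exactly one. It follows that, for forces of the first kind, stationary correlations are not analytic at zero Reynolds number.
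\end{abstract}
\maketitle

\section{Introduction}

We study the randomly forced Navier-Stokes equation
\begin{equation}
\partial_t\bu=\Delta\bu-\lambda(\bu\cdot\nabla)\bu-\nabla P+\dot{\mathbf{F}},\qquad \operatorname{div}\bu=0, \label{ns}
\end{equation}
for a velocity field of mean zero on $\T^3=(\R/2\pi\Z)^3$. The force is Gaussian, homogeneous in space and white in time:
\[
\mathbf{F}(t,x)=\sum_{k\neq0}Q_k^{1/2}W_k(t)e^{ik\cdot x},
\]
where $W_k$ are complex Brownian motions and $Q_k$ are covariance matrices. The equation with viscosity $\nu$ takes the form (\ref{ns}) after scaling, with $\lambda=\nu^{-3/2}$. Thus $\lambda$ plays the role of the Reynolds number.

Let $B(\bu,\bv)$ be the solenoidal projection of $-(\bu\cdot\nabla)\bv$. The stationary solution of (\ref{ns}) is formally given by $\sum_{n\geq1}\lambda^{n-1}\bu_n$, where
\begin{align}
\bu_1(t)&=\int_{-\infty}^te^{(t-s)\Delta}d\mathbf{F}(s),\nonumber\\
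\bu_n(t)&=\sum_{i+j=n}\int_{-\infty}^te^{(t-s)\Delta}B(\bu_i(s),\bu_j(s))\,ds,\qquad n\geq2. \label{rec}
\end{align}
Odd Gaussian moments vanish. So the energy spectrum and the correlation function have the formal expansions
\begin{align}
\E|\hu(t,k)|^2&\sim\sum_{n\geq1}\lambda^{2n-2}E_n(k), \label{wE}\\
\E\int_{\T^3}\bu(t,y+x)\cdot\bu(t,y)\,dy&\sim\sum_{n\geq1}\lambda^{2n-2}R_n(x), \label{wR}
\end{align}
with
\begin{equation}
E_n(k)=\sum_{i+j=2n}\E\big[\hu_i(t,k)\cdot\overline{\hu_j(t,k)}\big],\qquad R_n(x)=\sum_kE_n(k)e^{ik\cdot x}. \label{En}
\end{equation}

These are the series of Wyld \cite{W}, and $E_n(k)$ is the sum of all his diagrams with $n-1$ loops. The field theory of turbulence is built on their partial resummations (see \cite{K59}, \cite{MSR}, \cite{LP}, and the survey \cite{EF}). The expansion is also used directly at low Reynolds numbers (see \cite{CW}).

It has long been suspected that such series diverge. Kraichnan \cite{K70} proposed summation methods with this possibility in mind, and divergence is taken for granted in \cite{LP}. However, we know of no force for which the radius of convergence of (\ref{wE}) or (\ref{wR}) has been proved to be zero. Counting diagrams does not decide the question, because the diagrams have different signs and cancel. Indeed, for models of passive advection, instanton calculations predict convergent series in spite of a factorial number of diagrams (see \cite{AKN}, \cite{KKN}).

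We prove that both series diverge for all $\lambda\neq0$, and we determine the order of growth of the coefficients. First, consider a large scale force, that is, one with finitely many modes. Assume that these modes span $\R^3$ and are forced in both polarizations. For \emph{every} such force,
\begin{equation}
\limsup_{n\rightarrow\infty}\frac{\log|R_n(x)|}{n\log n}=1\quad\text{for almost every }x\in\T^3 \label{main1}
\end{equation}
(see Theorem \ref{t1}). The series (\ref{wR}) is the true asymptotic expansion of the stationary correlation function. Hence this function is not analytic at $\lambda=0$ (see Corollary \ref{cor}).

Second, consider an isotropic force whose spectrum decays at most exponentially. Multiply its intensities on different spheres $|k|=\mathrm{const}$ by independent factors arbitrarily close to one. For almost every spectrum obtained in this way,
\begin{equation}
\limsup_{n\rightarrow\infty}\frac{\log|E_n(k)|}{n\log n}=1\quad\text{for every }k\in\Z^3\setminus\{0\} \label{main2}
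\end{equation}
(see Theorem \ref{t2}).

For two-dimensional boson fields, divergence of perturbation theory was proved by Jaffe \cite{Ja}, using the fact that diagrams of a given order have a common sign. The closest rigorous results for fluid equations concern models in which the nonlinearity is replaced by a Wick product. Kaligotla and Lototsky \cite{KL} showed that solutions of the Wick Burgers equation can fail to be square integrable, and they bounded the chaos coefficients by Catalan numbers. Mikulevicius and Rozovskii \cite{MR} obtained Catalan upper bounds for the Wick Navier-Stokes equation. They also reduced it to a deterministic triangular system by testing against Wick powers. We use both of these techniques in Section 2.

Our proof has three steps. We find quantities, namely extreme Fourier coefficients of $R_n$ and extreme monomials of $E_n(k)$, to which only the Wiener chaos of highest order contributes. They are squared norms, and one complex deterministic flow is enough to bound them from below. Next we construct a flow in which $J+1$ Gaussian factors combine into a single shear wave, and this wave acts $m$ times on a third mode. The gain is of order $((J+1)m)!$, while viscosity costs only $(m!)^4$ (see Proposition \ref{key}). Finally, a polynomial with one large coefficient is large at most points. This last step follows the approach of Ilyashenko \cite{I} and P\'erez-Marco \cite{PM} to generic divergence of normal forms. Complex flows with one-sided Fourier support were used for a different purpose by Li and Sinai \cite{LS}.

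The construction needs three dimensions. We do not treat the two-dimensional equation, the whole space, or the renormalized series. For large scale forces we also leave open the divergence of (\ref{wE}) at a prescribed $k$.

\subsection{Notation}

The torus carries the normalized Lebesgue measure, $\|\cdot\|$ is the norm of $L_2(\T^3)$, and $\hv(k)$ are the Fourier coefficients of $\bv$. Sums over wave vectors run over $\Z^3\setminus\{0\}$. The dot product on $\mathbf{C}^3$ is bilinear, and $P_k$ is the orthogonal projection onto $\{\mathbf{a}\in\mathbf{C}^3:\mathbf{a}\cdot k=0\}$. For solenoidal fields,
\begin{equation}
\widehat{B(\bu,\bv)}(k)=-iP_k\sum_{k'+k''=k}(\hu(k')\cdot k)\,\hv(k''). \label{B}
\end{equation}

The processes $W_k(t)$, $t\in\R$, are $\mathbf{C}^3$-valued Brownian motions. They are independent except for the relation $W_{-k}=\overline{W_k}$, and
\[
\E W_k(1)W_k(1)^{*}=I,\qquad \E W_k(1)W_k(1)^{T}=0.
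\]
The letters $c,C$ denote positive constants which may change from line to line.

\section{Wyld's Expansion and Wiener Chaos}

\subsection{Trees and Catalan numbers}

The following assumption is in force throughout.

\textbf{A1}. The matrices $Q_k$ are Hermitian and nonnegative, $Q_kk=0$, $Q_{-k}=\overline{Q_k}$, and
\[
S=\sum_k|k|^{-1}(\operatorname{tr}Q_k)^{1/2}<\infty.
\]

Iterating (\ref{rec}) and (\ref{B}), we write $\hu_n(t,k)$ as a sum over planar binary trees with $n$ leaves. The leaves are labelled by wave vectors $k_1,\ldots,k_n$ whose sum is $k$. Each labelled tree contributes a time integral of a multilinear expression in the Gaussian vectors $\hu_1(s_1,k_1),\ldots,\hu_1(s_n,k_n)$.

\begin{definition}
A partial sum of $\hu_n(t,k)$ is the sum of the contributions of a fixed set of labelled trees.
\end{definition}

Every partial sum is a stationary process in $t$.

\begin{lemma}\label{up}
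Let A1 hold. Then the sums and integrals which define $\hu_n(t,k)$ converge absolutely in every $L_s(\Omega)$, $s<\infty$, and
\[
\sum_k|E_n(k)|\leq(32S^2n)^n,\qquad n\geq1.
\]
\end{lemma}

\begin{proof}
Fix an even $N$. For $1\leq i\leq N$ put
\[
A_i=\sum_k\sup_t\|\hu_i(t,k)\|_{L_{N/i}(\Omega)}.
\]
The vector $\hu_1(t,k)$ is Gaussian, with second moment $\operatorname{tr}Q_k/(2|k|^2)$. Hence $A_1\leq\sqrt{N}S$. Since $|k|\int_0^\infty e^{-|k|^2s}ds\leq1$, formulas (\ref{rec}), (\ref{B}) and H\"older's inequality give
\[
A_i\leq\sum_{j=1}^{i-1}A_jA_{i-j},\qquad i\geq2.
\]
Therefore $A_i\leq\mathrm{Cat}_{i-1}A_1^i$, where $\mathrm{Cat}_j\leq4^j$ are the Catalan numbers. The same estimate holds with the norms placed inside all sums and integrals. As $N$ is arbitrary, this proves the first assertion. For $N=2n$ we get
\[
\sum_k|E_n(k)|\leq\sum_{i+j=2n}A_iA_j\leq\mathrm{Cat}_{2n-1}(2nS^2)^n\leq(32S^2n)^n.\qedhere
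\]
\end{proof}

\subsection{The chaos of highest order}

Let $p,q,r\in\Z^3$ be linearly independent, and let $Q_p,Q_q,Q_r$ have rank two. For $k\in\{p,q,r\}$ choose a nonzero function $\bh_k\in C_0^\infty(\R;\mathbf{C}^3)$ with $\bh_k\cdot k=0$. Put
\begin{equation}
\mathbf{g}_k=Q_k^{-1/2}(\bh_k'+|k|^2\bh_k),\qquad\sigma_k^2=\int_\R|\mathbf{g}_k|^2dt, \label{g}
\end{equation}
where the inverse is taken on the range of $P_k$.

Run the recursion (\ref{rec}) with $\bu_1$ replaced by the complex deterministic field $\sum_{k\in\{p,q,r\}}\bh_k(t)e^{ik\cdot x}$. Its $n$-th term contains only the wave vectors
\[
k=\alpha p+\beta q+\gamma r,\qquad\alpha,\beta,\gamma\geq0,\quad\alpha+\beta+\gamma=n.
\]
Denote the corresponding Fourier coefficient by $\bU(t,k)$. Then $\bU(t,k)=\bh_k(t)$ for $n=1$. For $n\geq2$,
\begin{equation}
(\partial_t+|k|^2)\bU(t,k)=-iP_k\sum_{k'+k''=k}(\bU(t,k')\cdot k)\,\bU(t,k''), \label{tri}
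\end{equation}
and $\bU(t,k)=0$ for large negative $t$. This system is lower triangular in $n$, so it has a unique solution.

\begin{lemma}\label{wick}
Let $k=\alpha p+\beta q+r$ and $n=\alpha+\beta+1$. Let $X(t)$ be a partial sum of $\hu_n(t,k)$ which includes all trees with $\alpha$ leaves labelled $p$, $\beta$ leaves labelled $q$, and one leaf labelled $r$. Then
\[
\E|X(0)|^2\geq\frac{\alpha!\,\beta!}{\sigma_p^{2\alpha}\sigma_q^{2\beta}\sigma_r^2}\,\sup_t|\bU(t,k)|^2.
\]
\end{lemma}

\begin{proof}
For $k'\in\{p,q,r\}$ let $Z_{k'}=\int_\R\mathbf{g}_{k'}\cdot d\overline{W_{k'}}$. These are independent complex Gaussian variables with $\E Z_{k'}^2=0$ and $\E|Z_{k'}|^2=\sigma_{k'}^2$. Hence $Y=Z_p^\alpha Z_q^\beta Z_r$ satisfies
\[
\E|Y|^2=\alpha!\,\beta!\,\sigma_p^{2\alpha}\sigma_q^{2\beta}\sigma_r^2.
\]
By (\ref{g}),
\[
\E[\hu_1(t,k')Z_{k'}]=\int_{-\infty}^te^{-|k'|^2(t-s)}Q_{k'}^{1/2}\mathbf{g}_{k'}(s)\,ds=\bh_{k'}(t).
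\]
Also $\E[\hu_1(t,k'')Z_{k'}]=0$ for every $k''\neq k'$, including $k''=-k'$.

Multiply the contribution of a labelled tree by $Y$ and compute the expectation by Wick's formula (see \cite{J}, Theorem 1.28). No two of the $n$ factors of $Y$ can be paired with each other. So each of them is paired with one of the $n$ leaves. The expectation vanishes unless the labels $p,q,r$ occur $\alpha,\beta,1$ times. In that case there are $\alpha!\beta!$ pairings, and each replaces every leaf $\hu_1(s,k')$ by $\bh_{k'}(s)$. By linear independence, these are exactly the labelled trees which make up $\bU(t,k)$. Thus
\[
\E[X(t)Y]=\alpha!\,\beta!\,\bU(t,k).
\]
The claim follows from the Cauchy-Schwarz inequality and stationarity.
\end{proof}

\section{A Triangular Navier-Stokes Flow}

We now choose $\bh_p,\bh_q,\bh_r$ so that infinitely many coefficients in (\ref{tri}) can be computed. Fix an integer $J\geq1$ and write
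\[
l=q+Jp.
\]
Let $\mathbf{e}$ be a real unit vector orthogonal to $p$ and $q$. Let $\mathbf{b}$ be the vector in $\operatorname{span}(p,q)$ with $\mathbf{b}\cdot p=0$ and $\mathbf{b}\cdot q=1$. Let $\mathbf{a}$ be a real unit vector orthogonal to $l$ and $r$. Since $r\cdot(p\times q)$ is a nonzero integer, the number $\kappa=\mathbf{e}\cdot r$ satisfies
\begin{equation}
|\kappa|\geq|p\times q|^{-1}. \label{kap}
\end{equation}

Take $\varphi\in C_0^\infty(-3,0)$ equal to one on $[-2,-1]$. Take $\theta\in C_0^\infty(-2,-1)$ with $\int e^{|l|^2s}\theta(s)ds=1$. Define $w_{J-1}=\theta$ and
\begin{align*}
w_{j-1}&=w_j'+|q+jp|^2w_j,&&j=J-1,\ldots,1,\\
w_j(t)&=\int_{-\infty}^te^{-|q+jp|^2(t-s)}\varphi(s)w_{j-1}(s)\,ds,&&j\geq J.
\end{align*}
(Recovering an input from a prescribed output by differentiation is the flatness method of control theory, see \cite{FLMR}.) The functions $w_0,\ldots,w_{J-1}$ are supported in $(-2,-1)$, where $\varphi=1$. Consequently,
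\begin{equation}
w_j'+|q+jp|^2w_j=\varphi w_{j-1}\quad\text{for all }j\geq1, \label{w}
\end{equation}
and
\begin{equation}
w_0(t)=\ldots=w_{J-1}(t)=0,\quad w_J(t)=e^{-|l|^2t}\quad\text{for }t\geq0. \label{w2}
\end{equation}
In particular, $w_0$ is not identically zero. Finally, fix a nonnegative $\chi\in C_0^\infty(0,1)$ with $\int\chi=1$, and set
\begin{equation}
\bh_p=i\varphi\,\mathbf{b},\qquad\bh_q=w_0\,\mathbf{e},\qquad\bh_r=\chi\,\mathbf{a}. \label{h}
\end{equation}

\begin{lemma}\label{flow}
For the choice (\ref{h}) and all $\beta\geq0$, $t\geq0$,
\[
\bU(t,r+\beta l)=(-i\kappa)^\beta f_\beta(t)\,\mathbf{a},
\]
where $f_0=\chi$ and
\begin{equation}
f_\beta'+|r+\beta l|^2f_\beta=e^{-|l|^2t}f_{\beta-1},\qquad f_\beta(0)=0,\quad\beta\geq1. \label{f}
\end{equation}
\end{lemma}

\begin{proof}
The equations (\ref{tri}) with $k\in\operatorname{span}(p,q)$ form a closed system. We claim that its solution is
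\[
\bU(t,p)=i\varphi(t)\mathbf{b},\qquad\bU(t,q+jp)=w_j(t)\mathbf{e},\quad j\geq0,
\]
with all other coefficients equal to zero. (This is the classical flow in which a shear transports the normal component of the velocity.) Indeed, $\mathbf{e}\cdot k=0$, so only $k'=p$ can contribute to the right side of (\ref{tri}). It contributes $\varphi\,(\mathbf{b}\cdot k)P_k\bU(t,k-p)$. This equals $\varphi w_{j-1}\mathbf{e}$ for $k=q+jp$, $j\geq1$. It vanishes for $k=2p$ because $\mathbf{b}\cdot p=0$, and for the remaining $k$ because $\bU(t,k-p)=0$. So the claim follows from (\ref{w}).

Next let $\by_{\alpha,\beta}(t)=\bU(t,k)$ for $k=r+\alpha p+\beta q$. Put $\by_{\alpha,\beta}=0$ if an index is negative. The equations for these coefficients are linear, and $\by_{0,0}=\chi\mathbf{a}$ vanishes for $t\leq0$. By induction, all $\by_{\alpha,\beta}$ vanish for $t\leq0$. For $t\geq0$ we have $\varphi=0$. By (\ref{w2}), equation (\ref{tri}) then reads
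\[
(\partial_t+|k|^2)\by_{\alpha,\beta}=-iP_k\sum_{j\geq J}w_j\big[\kappa\,\by_{\alpha-j,\beta-1}+(\by_{\alpha-j,\beta-1}\cdot k)\,\mathbf{e}\big]
\]
for $(\alpha,\beta)\neq(0,0)$. Induction on $\beta$ shows that $\by_{\alpha,\beta}=0$ whenever $\alpha<J\beta$.

Hence for $\alpha=J\beta$, that is, for $k=r+\beta l$, only the term $j=J$ remains. Suppose that $\by_{J(\beta-1),\beta-1}$ is a multiple of $\mathbf{a}$. Since $\mathbf{a}\cdot k=0$, the second term in the bracket is zero and $P_k$ acts on the first as the identity. This gives (\ref{f}) by induction on $\beta$.
\end{proof}

Both theorems rest on the following estimate. Its uniformity in $r$ is needed for Theorem \ref{t2}.

\begin{proposition}\label{key}
Let $p,q$ be linearly independent, let $Q_p,Q_q$ have rank two, and let $J,L\geq1$ be integers. There is $c>0$, depending only on $p,q,Q_p,Q_q,J,L$, with the following property.

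Let $m\geq1$ and $n=(J+1)m+1$. Let $r\in\Z^3\setminus\operatorname{span}(p,q)$ satisfy $|r|\leq Lm$ and $Q_r\geq\delta P_r$ with $\delta>0$. Let $X(t)$ be a partial sum of $\hu_n(t,r+ml)$ which includes all trees with $Jm$ leaves $p$, $m$ leaves $q$, and one leaf $r$. Then
\[
\E|X(0)|^2\geq\delta\,c^m\,m^{(J-3)m}.
\]
\end{proposition}

\begin{proof}
The functions $f_\beta$ of Lemma \ref{flow} are nonnegative and bounded. By (\ref{f}), their Laplace transforms $\Phi_\beta(s)=\int_0^\infty e^{-st}f_\beta(t)dt$ satisfy
\[
(s+|r+\beta l|^2)\Phi_\beta(s)=\Phi_{\beta-1}(s+|l|^2),\qquad\Phi_0(s)\geq e^{-s},\quad s>0.
\]
Therefore
\[
\sup_tf_m(t)\geq\Phi_m(1)\geq\frac{e^{-1-m|l|^2}}{\prod_{\beta=1}^m\big(1+(m-\beta)|l|^2+|r+\beta l|^2\big)}\geq c^mm^{-2m}.
\]
Together with (\ref{kap}), this yields $\sup_t|\bU(t,r+ml)|^2\geq c^mm^{-4m}$.

The numbers $\sigma_p,\sigma_q$ do not depend on $m$ or $r$, while
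\[
\sigma_r^2\leq\delta^{-1}\int(\chi'+|r|^2\chi)^2dt\leq C\delta^{-1}m^4.
\]
Also $(Jm)!\,m!\geq(m!)^{J+1}\geq(m/e)^{(J+1)m}$. It remains to apply Lemma \ref{wick} with $\alpha=Jm$ and $\beta=m$.
\end{proof}

For later use we note that, if $J$ and $c$ are fixed and $n=(J+1)m+1$, then
\begin{equation}
\lim_{m\rightarrow\infty}\frac{\log\big(c^mm^{(J-3)m}\big)}{n\log n}=\frac{J-3}{J+1}. \label{ratio}
\end{equation}

\section{Divergence of Wyld's expansion}

\subsection{Large scale forces}

In this subsection we assume the following.

\textbf{A2}. The set $K=\{k:Q_k\neq0\}$ is finite and spans $\R^3$, and $Q_k$ has rank two for every $k\in K$.

For example, A2 holds for $Q_k=D(|k|)P_k$ whenever these matrices vanish for large $|k|$ and are not all zero. Some nondegeneracy is necessary: if $K$ lies on a line, then $\bu_n=0$ for all $n\geq2$.

\begin{theorem}\label{t1}
Let A1 and A2 hold. Then (\ref{main1}) holds. It remains true if $R_n(x)$ is replaced by $R_n(0)-R_n(x)$. In particular, for almost every $x$, Wyld's series for the correlation function and for the second order structure function have zero radius of convergence.

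Moreover, for every $\lambda\neq0$ the series (\ref{wR}) diverges in the sense of distributions on $\T^3$.
\end{theorem}

\begin{proof}
Since $K=-K$ spans $\R^3$, its convex hull is a polytope with the origin in its interior. Choose a two-dimensional face and three of its vertices $p,q,r$. There is a linear functional $\ell$ which equals one on this face and satisfies $\ell\leq1$ on $K$. The plane of the face misses the origin, so $p,q,r$ are linearly independent.

All leaves of a nonzero tree have labels in $K$. Hence $\hu_i(t,k)=0$ if $i<\ell(k)$. Fix $J$, and let
\[
k=r+m(q+Jp),\qquad n=\ell(k)=(J+1)m+1.
\]
A nonzero term of (\ref{En}) must have $i\geq n$ and $j\geq n$. Therefore
\[
E_n(k)=\E|\hu_n(0,k)|^2\geq c^mm^{(J-3)m}
\]
by Proposition \ref{key}. Let $H_n=\max_k|E_n(k)|$. Since $J$ is arbitrary, (\ref{ratio}) and Lemma \ref{up} provide an infinite set $\mathcal{N}$ of integers such that
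\begin{equation}
\frac{\log H_n}{n\log n}\rightarrow1\quad\text{as }n\rightarrow\infty,\ n\in\mathcal{N}. \label{H}
\end{equation}

Let $M$ be an integer with $|k|\leq M$ on $K$. In (\ref{En}) we have $\min(i,j)\leq n$, so $E_n(k)=0$ for $|k|>Mn$. Thus, up to a factor of modulus one, $R_n$ is a polynomial in $e^{ix_1},e^{ix_2},e^{ix_3}$ of degree at most $2Mn$ in each variable. By Lemma \ref{small} in Appendix I, the measure of the set
\[
\big\{x:|R_n(x)|\leq H_ne^{-2Mn\sqrt{\log n}}\big\}
\]
tends to zero along $\mathcal{N}$. Hence almost every $x$ lies outside this set for infinitely many $n\in\mathcal{N}$. By (\ref{H}), the upper limit in (\ref{main1}) is at least one. By Lemma \ref{up}, it is at most one. Since $E_n(0)=0$, the function $R_n(0)-R_n(x)$ also has a Fourier coefficient of modulus $H_n$, and the same argument applies to it.

If (\ref{wR}) converged in the sense of distributions, its terms would be bounded in some Sobolev space $H^{-s}$, $s>0$. This would give $|\lambda|^{2n-2}H_n\leq Cn^s$, which contradicts (\ref{H}).
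\end{proof}

For $\lambda>0$, let $R^\lambda(x)$ be a stationary correlation function of (\ref{ns}) obtained by Galerkin approximation (see Appendix II). We do not assume that it is unique.

\begin{corollary}\label{cor}
Let A1 and A2 hold. Then for almost every $x$ there is no function, analytic in a neighborhood of $\lambda=0$, that coincides with $R^\lambda(x)$ for all small $\lambda>0$.
\end{corollary}

\begin{proof}
By Proposition \ref{asy} in Appendix II, the Taylor series of such a function would be (\ref{wR}). This series diverges by Theorem \ref{t1}.
\end{proof}

\subsection{Isotropic forces and individual wave vectors}

We turn to the numerical series (\ref{wE}) with $k$ fixed. Instead of A2, we make the following assumption on a reference spectrum $(d_s)_{s\geq1}$.

\textbf{A3}. There is a constant $A$ such that $d_s\geq e^{-A\sqrt{s}}$ for all $s\geq1$, and
\[
\sum_k|k|^{-1}d_{|k|^2}^{1/2}<\infty.
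\]

Exponential spectra satisfy A3, and so do the power laws $|k|^{-y}$ with $y>4$. Fix $\varepsilon\in(0,1)$. To a sequence $\vartheta=(\vartheta_s)_{s\geq1}$ in $[1-\varepsilon,1+\varepsilon]$ we associate the force with
\begin{equation}
Q_k=\vartheta_{|k|^2}\,d_{|k|^2}P_k. \label{iso}
\end{equation}
It satisfies A1. The words ``almost every $\vartheta$'' refer to the product of uniform distributions. The expectation $\E$ is taken over the force only, with $\vartheta$ fixed.

\begin{theorem}\label{t2}
Let A3 hold. Then for almost every $\vartheta$ the force (\ref{iso}) satisfies (\ref{main2}). In particular, for every $k\neq0$ the series (\ref{wE}) has zero radius of convergence.
\end{theorem}

The proof requires a monomial in $\vartheta$ whose coefficient in $E_n(k)$ is free of cancellations. Fix $k\neq0$. The equation and the law of the force are invariant under signed permutations of the coordinates. So we may assume that $-k$ lies in the cone
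\[
\Gamma=\{x:x_1\geq x_2\geq x_3\geq0\}.
\]
The vectors $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ lie in $\Gamma$ and form a basis. Hence two of them span a plane which does not contain $k$. Let $p,q$ be these two vectors multiplied by $N$, where $N>|k|$ is a power of two. For $J,m\geq1$ put
\[
r=k-m(q+Jp),\qquad n=(J+1)m+1.
\]
Then $r\notin\operatorname{span}(p,q)$. The vectors $-k,p,q$ have nonnegative coordinates, so $|r|>\max(|p|,|q|)$. Thus the lattice spheres $\Sigma_p,\Sigma_q,\Sigma_r$, where $\Sigma_z=\{z'\in\Z^3:|z'|=|z|\}$, are distinct.

\begin{lemma}\label{coef}
Fix all $\vartheta_s$ other than $\vartheta_{|p|^2},\vartheta_{|q|^2},\vartheta_{|r|^2}$. Then $E_n(k)$ is a polynomial of degree at most $n$ in these three variables. The coefficient of
\begin{equation}
\vartheta_{|p|^2}^{Jm}\,\vartheta_{|q|^2}^{m}\,\vartheta_{|r|^2} \label{mon}
\end{equation}
equals $\E|X(0)|^2$. Here $X(t)$ is the partial sum of $\hu_n(t,k)$, taken at $\vartheta\equiv1$, over the trees with $Jm$ labels in $\Sigma_p$, $m$ labels in $\Sigma_q$, and one label in $\Sigma_r$.
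\end{lemma}

\begin{proof}
By Wick's formula, $E_n(k)$ is a sum over two labelled trees with $2n$ leaves in total and over all pairings of these leaves. In a nonzero term the two labels of a pair lie on one sphere $|z|^2=s$, and the pair carries the factor $\vartheta_s$. This proves the first assertion.

The monomial (\ref{mon}) has degree $n$. So its coefficient is the sum, at $\vartheta\equiv1$, of the terms with $Jm$ pairs on $\Sigma_p$, $m$ pairs on $\Sigma_q$, one pair on $\Sigma_r$, and no other pairs. Consider a nonzero term of this kind. Call a pair internal if both of its leaves belong to the same tree. We will show that there are no internal pairs.

The labels of an internal pair are opposite. Hence those labels of the first tree which do not belong to internal pairs add up to $k$.

If a sum of three squares is divisible by $4$, then all three are even. Since $|p|^2,|q|^2\in\{N^2,2N^2,3N^2\}$, it follows that $\Sigma_p$ and $\Sigma_q$ consist of the signed permutations of $p$ and $q$. In particular, they lie in $N\Z^3$. As $k\notin N\Z^3$, the pair on $\Sigma_r$ is not internal. Let $r'$ be its label in the first tree. Then
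\[
-r'=-k+p_1+\ldots+p_\alpha+q_1+\ldots+q_\beta,\qquad p_i\in\Sigma_p,\ q_i\in\Sigma_q,
\]
where $\alpha\leq Jm$ and $\beta\leq m$ are the numbers of pairs on $\Sigma_p$ and $\Sigma_q$ which are not internal.

For $x,y\in\Gamma$ and signed permutations $g,g'$, the rearrangement inequality gives $gx\cdot g'y\leq x\cdot y$. Expanding the square, we obtain
\[
|r|=|r'|\leq|-k+\alpha p+\beta q|\leq|-k+Jmp+mq|=|r|.
\]
The last inequality is strict unless $\alpha=Jm$ and $\beta=m$. Thus no pair is internal.

Consequently, both trees have $n$ leaves and both occur in $X$. Conversely, every nonzero term in the Wick expansion of $\E|X(0)|^2$ is a term of the coefficient of (\ref{mon}). So the two sums are equal.
\end{proof}

\subsubsection{Proof of Theorem \ref{t2}}

By Lemma \ref{up}, the upper limit in (\ref{main2}) is at most one for every $\vartheta$.

Fix $k$ and $J$. There is an integer $L$ such that $|r|\leq Lm$ for all $m$. By A3, $d_{|r|^2}\geq e^{-ALm}$. Apply Proposition \ref{key} to the force with $\vartheta\equiv1$, taking $\delta=e^{-ALm}$. By Lemma \ref{coef}, the coefficient of (\ref{mon}) is at least $c^mm^{(J-3)m}$, with $c$ independent of $m$.

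Now apply Lemma \ref{small} to the three variables in (\ref{mon}), and integrate over the remaining variables. We find that the set of $\vartheta$ for which
\[
|E_n(k)|>c^mm^{(J-3)m}e^{-n\sqrt{\log n}}
\]
has measure at least $1-C/\sqrt{\log n}$. Hence almost every $\vartheta$ satisfies this inequality for infinitely many $m$. By (\ref{ratio}), the upper limit in (\ref{main2}) is at least $(J-3)/(J+1)$ for almost every $\vartheta$. There are only countably many pairs $(k,J)$, and the theorem follows.\qed

\begin{remark}
Theorems \ref{t1} and \ref{t2} also hold for forces correlated in time. Let the $k$-th mode of the force have spectral density $\rho(\omega)Q_k$, where $\rho$ is even and $c(1+|\omega|)^{-2s}\leq\rho(\omega)\leq C$ for some $s\geq0$. In Lemma \ref{up} only the constant changes. In (\ref{g}) we apply the Fourier multiplier $\rho^{-1/2}$ to $\mathbf{g}_k$. Then $\sigma_k$ is at most a constant times the $H^s(\R)$-norm of the former $\mathbf{g}_k$. The functions (\ref{h}) are smooth, so the bounds on $\sigma_p,\sigma_q,\sigma_r$ in Proposition \ref{key} remain valid.
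\end{remark}

\section{Appendix I. Small values of polynomials}

The next statement is a standard consequence of Mahler's inequality for the coefficients of a polynomial (see \cite{Ma}). We include the proof.

\begin{lemma}\label{small}
Let $\mu$ be the uniform distribution on the unit circle or on a compact interval of positive length. There is $C=C(\mu)$ with the following property. If a polynomial $G$ in three variables has degree at most $n\geq1$ in each variable and has a coefficient of modulus at least $H>0$, then
\[
\mu^{\otimes3}\{|G|\leq He^{-n\tau}\}\leq C/\tau,\qquad\tau>0.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is the largest modulus of a coefficient and that $H=1$. There is a constant $C_0\geq0$ such that
\[
\int\log|z-\zeta|\,\mu(dz)\geq\log\max(1,|\zeta|)-C_0,\qquad\zeta\in\mathbf{C}.
\]
Let $g(z)=a\prod_i(z-\zeta_i)$ have degree at most $n$. Every coefficient $b$ of $g$ satisfies $|b|\leq2^n|a|\prod_i\max(1,|\zeta_i|)$. Therefore
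\[
\int\log|g|\,d\mu\geq\log|b|-C_1n,\qquad C_1=C_0+\log2.
\]
Using this in each variable in turn, we get $\int\log|G|\,d\mu^{\otimes3}\geq-3C_1n$. On the other hand, $\log|G|\leq C_2n$ on the support of $\mu^{\otimes3}$. The nonnegative function $C_2n-\log|G|$ thus has mean at most $(C_2+3C_1)n$. Markov's inequality completes the proof.
\end{proof}

\section{Appendix II. Stationary solutions at small Reynolds number}

Assume that only finitely many $Q_k$ are nonzero. Let $\Pi_N$ be the projection onto the modes $|k|\leq N$, with $N$ large. Consider the Galerkin system
\begin{equation}
d\bu=[\Delta\bu+\lambda\Pi_NB(\bu,\bu)]\,dt+d\mathbf{F},\qquad\bu=\Pi_N\bu. \label{gal}
\end{equation}
By It\^o's formula,
\[
d\|\bu\|^2+2\|\nabla\bu\|^2dt=\sum_k\operatorname{tr}Q_k\,dt+2(\bu,d\mathbf{F}).
\]
It is a standard consequence of this identity that (\ref{gal}) has stationary solutions, and that each of them satisfies
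\begin{equation}
\E\|\nabla\bu(0)\|^2+\E\|\bu(0)\|^s+\E\Big(\int_0^1\|\nabla\bu\|^2dt\Big)^s\leq C_s,\qquad s\geq1, \label{mom}
\end{equation}
with $C_s$ independent of $N$ and $\lambda$.

By (\ref{mom}), the correlation functions $\sum_k\E|\hu(0,k)|^2e^{ik\cdot x}$ form a precompact subset of $C(\T^3)$. We denote by $R^\lambda$ any of their limit points as $N\rightarrow\infty$. This is the approximation by which Flandoli and G\c{a}tarek \cite{FG} constructed stationary martingale solutions of (\ref{ns}).

\begin{proposition}\label{asy}
For every $M\geq1$ there is a constant $C$ such that
\[
\sup_x\Big|R^\lambda(x)-\sum_{n=1}^M\lambda^{2n-2}R_n(x)\Big|\leq C\lambda^{2M},\qquad0<\lambda\leq1.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound for small $\lambda$ and for a stationary solution $\bu(t)$, $t\in\R$, of (\ref{gal}), uniformly in large $N$. Put
\[
m=4M+1,\qquad\tilde\bu=\sum_{n\leq m}\lambda^{n-1}\bu_n,\qquad\bv=\bu-\tilde\bu.
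\]
Each $\bu_n$ is a trigonometric polynomial. So, for large $N$,
\[
\partial_t\bv=\Delta\bv+\lambda\Pi_N[B(\bv,\bv)+B(\tilde\bu,\bv)+B(\bv,\tilde\bu)]+\mathbf{z},
\]
where $\mathbf{z}$ is the sum of $\lambda^{i+j-1}B(\bu_i,\bu_j)$ over $i,j\leq m$ with $i+j>m$.

Following Lei and Lin \cite{LL}, we use the norms $[\bv]_s=\sum_k|k|^s|\hv(k)|$. They increase with $s$, and $[\bv]_0^2\leq[\bv]_{-1}[\bv]_1$. By (\ref{B}), $[B(\bv,\bv')]_{-1}\leq[\bv]_0[\bv']_0$. Hence, for almost every $t$,
\begin{equation}
\frac{d}{dt}[\bv]_{-1}+[\bv]_1\leq\lambda\big([\bv]_{-1}+2[\tilde\bu]_0\big)[\bv]_1+[\mathbf{z}]_{-1}. \label{ll}
\end{equation}

Let $T=1/\lambda$, and let $\Omega_\lambda$ be the event on which
\[
\max_{n\leq m}\sup_{-T-1\leq t\leq0}[\bu_n(t)]_0\leq\lambda^{-1/2},\qquad\int_{-T-1}^{-T}\|\nabla\bu\|^2dt\leq\lambda^{-1}.
\]
The variables $\sup_{0\leq t\leq1}[\bu_n(t)]_0$ have moments of all orders. For $n=1$ this is a property of the Ornstein-Uhlenbeck process. For $n\geq2$ it follows from Lemma \ref{up} and the differential form of (\ref{rec}). By stationarity, (\ref{mom}) and Markov's inequality, $\mathbf{P}(\Omega_\lambda^c)\leq C_s\lambda^s$ for every $s$.

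On $\Omega_\lambda$ we have $[\tilde\bu]_0\leq m\lambda^{-1/2}$ and $[\mathbf{z}]_{-1}\leq m^2\lambda^{m-1}$ throughout $[-T-1,0]$. Since $\sum_k|k|^{-4}<\infty$, we also have $[\bu]_{-1}\leq C\|\nabla\bu\|$. So there is $t_0\in[-T-1,-T]$ with $[\bv(t_0)]_{-1}\leq C\lambda^{-1/2}$. For small $\lambda$, as long as $\lambda[\bv]_{-1}\leq1/4$, inequality (\ref{ll}) gives
\[
\frac{d}{dt}[\bv]_{-1}\leq-\tfrac12[\bv]_{-1}+m^2\lambda^{m-1}.
\]
By continuity, the condition $\lambda[\bv]_{-1}\leq1/4$ persists on $[t_0,0]$. Therefore, on $\Omega_\lambda$,
\[
[\bv(0)]_{-1}\leq C\lambda^{-1/2}e^{-T/2}+2m^2\lambda^{m-1}\leq C\lambda^{4M}.
\]

Now $\|\bv\|^2\leq[\bv]_{-1}\|\nabla\bv\|$. By (\ref{mom}) and Lemma \ref{up}, both $\E\|\nabla\bv(0)\|$ and $\E\|\bv(0)\|^4$ are bounded. Splitting the expectation over $\Omega_\lambda$ and its complement, we get $\E\|\bv(0)\|^2\leq C\lambda^{4M}$.

By the Cauchy-Schwarz inequality, the correlation functions of $\bu$ and $\tilde\bu$ differ by at most $C\lambda^{2M}$, uniformly in $x$. The correlation function of $\tilde\bu$ is a polynomial in $\lambda$ which agrees with (\ref{wR}) in all orders below $m$. This proves the claim.
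\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} A. Yu. Andreanov, M. V. Komarova and M. Yu. Nalimov, \emph{Kraichnan model of passive scalar advection}, arXiv:nlin/0410058.

\bibitem{CW} M. Carbone and M. Wilczek, \emph{Asymptotic predictions on the velocity gradient statistics in low-Reynolds number random flows: onset of skewness, intermittency and alignments}, arXiv:2305.03454.

\bibitem{EF} G. Eyink and U. Frisch, \emph{Robert H. Kraichnan}, arXiv:1011.2383.

\bibitem{FG} F. Flandoli and D. G\c{a}tarek, \emph{Martingale and stationary solutions for stochastic Navier-Stokes equations}, Probab. Theory Related Fields 102 (1995), 367--391.

\bibitem{FLMR} M. Fliess, J. L\'evine, P. Martin and P. Rouchon, \emph{Flatness and defect of non-linear systems: introductory theory and examples}, Internat. J. Control 61 (1995), 1327--1361.

\bibitem{I} Yu. S. Ilyashenko, \emph{Divergence of series reducing an analytic differential equation to linear normal form at a singular point}, Funct. Anal. Appl. 13 (1979), 227--229.

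\bibitem{Ja} A. Jaffe, \emph{Divergence of perturbation theory for bosons}, Comm. Math. Phys. 1 (1965), 127--149.

\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KL} S. Kaligotla and S. V. Lototsky, \emph{Wick product in the stochastic Burgers equation: a curse or a cure?}, arXiv:1007.2895.

\bibitem{KKN} M. V. Komarova, I. S. Kremnev and M. Yu. Nalimov, \emph{Convergence of perturbation series for renormalization constants in Kraichnan model with ``frozen'' velocity field}, arXiv:0911.4673.

\bibitem{K59} R. H. Kraichnan, \emph{The structure of isotropic turbulence at very high Reynolds numbers}, J. Fluid Mech. 5 (1959), 497--543.

\bibitem{K70} R. H. Kraichnan, \emph{Convergents to turbulence functions}, J. Fluid Mech. 41 (1970), 189--217.

\bibitem{LL} Z. Lei and F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

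\bibitem{LS} D. Li and Ya. G. Sinai, \emph{Blow ups of complex solutions of the 3D Navier-Stokes system and renormalization group method}, J. Eur. Math. Soc. 10 (2008), 267--313.

\bibitem{LP} V. L'vov and I. Procaccia, \emph{Exact resummations in the theory of hydrodynamic turbulence: 0. Line-resummed diagrammatic perturbation approach}, Les Houches lectures, 1994, arXiv:chao-dyn/9502010.

\bibitem{Ma} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. 37 (1962), 341--344.

\bibitem{MSR} P. C. Martin, E. D. Siggia and H. A. Rose, \emph{Statistical dynamics of classical systems}, Phys. Rev. A 8 (1973), 423--437.

\bibitem{MR} R. Mikulevicius and B. L. Rozovskii, \emph{On unbiased stochastic Navier-Stokes equations}, Probab. Theory Related Fields 154 (2012), 787--834.

\bibitem{PM} R. P\'erez-Marco, \emph{Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. 157 (2003), 557--574.

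\bibitem{W} H. W. Wyld, \emph{Formulation of the theory of turbulence in an incompressible fluid}, Ann. Physics 14 (1961), 143--165.

\end{thebibliography}
\end{document}
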